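\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Phase transition for Gibbs measures conditioned on mass]
{On the phase transition for focusing Gibbs measures\\ conditioned on mass}
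\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large volume limit of the Gibbs measure for the focusing nonlinear Schr\"odinger equation (NLS) on a circle of length $L$:
\[
d\rho_L=Z^{-1}\ind_{\{\int |u|^2=aL\}}\,e^{\frac{2\be}{p}L^{1-p/2}\int|u|^p}\,dP,\qquad 2<p<6,
\]
where $P$ is the Wiener measure. This is the scaling in which Tolomeo and Weber detected the phase transition predicted by Lebowitz, Rose, and Speer. We show that there is exactly one transition, of first order, at an explicit coupling $\be_c$; for the cubic NLS, $\be_c=9/a^2$. Below $\be_c$ the field is an Ornstein--Uhlenbeck process. Above $\be_c$ it consists of one soliton, carrying an explicit fraction of the mass, and an Ornstein--Uhlenbeck process with a different parameter. At $\be_c$ the soliton is present if and only if $p\ge4$. We also find the threshold and the limits for the measure with a mass cutoff, and show that the soliton persists under the flow for exponentially long times.
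\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the focusing nonlinear Schr\"odinger equation (NLS) on the circle $\T_L=\R/L\mathbb Z$:
\begin{equation}\label{NLS}
iu_t+u_{xx}+\be L^{1-\frac p2}|u|^{p-2}u=0,\qquad 2<p<6 .
\end{equation}
Its mass and Hamiltonian are
\[
M(u)=\int_{\T_L}|u|^2,\qquad H(u)=\int_{\T_L}|u_x|^2-V(u),\qquad V(u)=\frac{2\be}{p}L^{1-\frac p2}\int_{\T_L}|u|^p .
\]
Our goal is to describe the Gibbs measure $e^{-H}du$ as $L\to\infty$, when the mass is proportional to $L$. For $v=u/\sqrt L$, the equation and the mass do not depend on $L$, and the temperature is $1/L$.

For $\ld>0$, put $\|u\|_\ld^2=\int|u_x|^2+\ld|u|^2$. Let $P_\ld$ be the Gaussian measure on $C(\T_L)$ with formal density $e^{-\|u\|_\ld^2}$, that is, the law of
\begin{equation}\label{series}
\sum_{k\in\frac{2\pi}L\mathbb Z}\frac{g_k}{\sqrt{\ld+k^2}}\,e_k,\qquad e_k(x)=L^{-\frac12}e^{ikx}.
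\end{equation}
Here the $g_k$ are independent complex Gaussians with $\E|g_k|^2=1$. As $L\to\infty$, $P_\ld$ converges to the complex Ornstein--Uhlenbeck measure $\mathrm{OU}_\ld$ on $C(\R)$, whose covariance is $e^{-\sqrt\ld|x-y|}/(2\sqrt\ld)$.

Lebowitz--Rose--Speer \cite{LRS} introduced focusing Gibbs measures with a mass cutoff, and Bourgain \cite{B} proved their invariance. On the basis of simulations, the authors of \cite{LRS} conjectured a phase transition between spread-out fields and fields concentrated in a soliton. The large volume limit of
\begin{equation}\label{cut}
d\rho_L^{\rm cut}=Z^{-1}\ind_{\{M(u)\le NL\}}\exp\Big(\frac{2\be}{p}L^{-\gamma}\int_{\T_L}|u|^p\Big)dP_\al
\end{equation}
was first studied for $p=4$ and $\gamma=0$ by McKean \cite{M} and Rider \cite{R}. Rider showed that the limit is trivial.

Tolomeo--Weber \cite{TW} found that the transition takes place at $\gamma=\frac p2-1$. (Their normalization of constants differs from ours.) For smaller $\gamma$, the measure concentrates on a soliton. For larger $\gamma$, it converges to $\mathrm{OU}_\al$, provided that $N$ exceeds the mass density of $\mathrm{OU}_\al$. For $\gamma=\frac p2-1$, they showed that this convergence persists for small $\be$ and fails for large $\be$. To our knowledge, it has remained open whether there is a single threshold in $\be$, where it lies, and what the limit is beyond it. We answer these questions.

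\medskip

We follow Oh--Quastel \cite{OQ} in conditioning on the \emph{exact} value of the mass. Their idea is to integrate out a few Fourier modes. This defines the conditioned measure at every value of the conserved quantity, and it transfers Gaussian large deviation estimates to that measure. What we gain is that $P_\ld(\,\cdot\,|\,M=s)$ does not depend on $\ld$. We may therefore choose $\ld$ according to how much mass a given configuration has placed in its peaks. We recover \eqref{cut} at the end by integrating in $s$.

In Subsection \ref{SS:W} we define, for every $s>0$, a finite measure $W_s$ which is a multiple of $P_\ld(\,\cdot\,|\,M=s)$. For $a>0$, we set
\begin{equation}\label{rho}
d\rho_L=Z_L^{-1}e^{V}dW_{aL},\qquad Z_L=W_{aL}(e^V).
\end{equation}
The limit is governed by a function of one variable. On $H^1(\R)$, let
\[
E(v)=\int_\R|v_x|^2-\frac{2\be}p\int_\R|v|^p,\qquad e(m)=\inf_{\|v\|_2^2=m}E(v).
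\]
By scaling,
\[
e(m)=-\kappa(\be)m^q,\qquad q=\frac{p+2}{6-p}>1,\qquad \kappa(\be)=\kappa(1)\be^{\frac4{6-p}},\quad \kappa(1)>0 .
\]
We denote by $Q$ the positive even minimizer, with $Q=0$ if $m=0$. We place it on the circle by setting $Q_y(x)=Q(\operatorname{dist}(x,y))$. For $0\le m<a$, define
\begin{equation}\label{F}
F(m)=e(m)+\frac1{4(a-m)},\qquad \ld(m)=\frac1{4(a-m)^2}.
\end{equation}
The second term of $F$ is the free energy of Gaussian radiation of mass density $a-m$, and $\mathrm{OU}_{\ld(m)}$ has exactly this mass density. Finally, define $\be_c=\be_c(a)$ and $m_c$ by
\begin{equation}\label{bc}
\kappa(\be_c)=\frac{q^q}{4(q-1)^{q-1}a^{q+1}},\qquad m_c=\frac{q-1}{q}\,a=\frac{2p-4}{p+2}\,a .
\end{equation}
For $\be<\be_c$, the only minimizer of $F$ is $0$. For $\be>\be_c$, the only minimizer is the largest root of $4q\kappa(\be)m^{q-1}(a-m)^2=1$ in $(0,a)$. For $\be=\be_c$, the minimizers are $0$ and $m_c$. See Lemma \ref{LEM:F}.

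\begin{maintheorem}\label{thm1}
Let $2<p<6$. Let $\rho_L$ be given by \eqref{rho} with parameters $a_L\to a>0$ and $\be_L\to\be\ge0$.

\noindent\textup{(i)} We have $L^{-1}\log Z_L\to-\min F$.

\noindent Suppose further that $\be\ne\be_c(a)$. Let $m$ be the minimizer of $F$, let $Q$ have mass $m$, and put $\ld=\ld(m)$.

\noindent\textup{(ii)} Let $\dl>0$, and let $K_L$ be any Borel sets with $P_\ld(K_L)\ge\frac34$. There is $c>0$ such that, for large $L$, outside a set of $\rho_L$-measure at most $e^{-cL}$ we can write
\begin{equation}\label{dec}
u=\sqrt L\,e^{i\ta}Q_y+\psi+g,\qquad \psi\in K_L,\quad\|\psi\|_\infty<\log L,\quad\|g\|_{H^1}\le\dl\sqrt L,
\end{equation}
for some $y\in\T_L$ and $\ta\in\R$.

\noindent\textup{(iii)} $\rho_L$ converges weakly to $\mathrm{OU}_\ld$ on $C(\R)$, with the topology of locally uniform convergence.
\end{maintheorem}

The transition is of first order. At $\be_c$ the free energy has a corner, the soliton mass jumps from $0$ to $m_c$, and $\ld$ jumps by the factor $q^2$. For $p=4$ we have $e(m)=-\be^2m^3/48$, so that
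\[
\be_c=9/a^2,\qquad m_c=2a/3 .
\]
At $\be_c$ the two phases have the same free energy, and lower order terms decide between them.

\begin{maintheorem}\label{thm2}
Fix $a>0$ and let $\be_L\to\be_c$. Let $Q$ have mass $m_c$ at coupling $\be_c$, and let $\mathcal A=\{\|u\|_\infty\ge\frac12\sqrt L\,\|Q\|_\infty\}$. Then
\[
\log\frac{\rho_L(\mathcal A)}{\rho_L(\mathcal A^c)}=\Big(\frac{q-1}{(6-p)a\be_c}+o(1)\Big)L(\be_L-\be_c)+(1+o(1))\Delta_L,
\]
where
\[
\Delta_L=\begin{cases}2\log L&\text{if }4\le p<6,\\[2pt]
-\frac{2\be_c}p\,\Gamma(1+\frac p2)\,(1-q^{-\frac p2})\,a^{\frac p2}L^{2-\frac p2}&\text{if }2<p<4.\end{cases}
\]
Conditionally on $\mathcal A$, respectively $\mathcal A^c$, parts \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm1} hold with $m=m_c$, respectively $m=0$. In particular, for $\be_L=\be_c$ the soliton phase is selected if $p\ge4$, and the phase without soliton is selected if $p<4$.
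\end{maintheorem}

For the cubic NLS, the transition in finite volume thus occurs at $\be=9/a^2-(18+o(1))\frac{\log L}{aL}$.

Next, we return to the measure \eqref{cut}. Put $r_0=\min(N,\frac1{2\sqrt\al})$, and define $\be_c^{\rm cut}>0$ by
\begin{equation}\label{bcut}
\kappa(\be_c^{\rm cut})=\min_{0<m<N}\ m^{-q}\Big(\al N+\frac1{4(N-m)}-\al r_0-\frac1{4r_0}\Big).
\end{equation}

\begin{maintheorem}\label{thm3}
Let $\al,N>0$. Consider \eqref{cut} with $\gamma=\frac p2-1$ and coupling $\be_L\to\be\ge0$.

\noindent\textup{(i)} If $\be<\be_c^{\rm cut}$, then $\rho_L^{\rm cut}\to\mathrm{OU}_\ld$ with $\ld=\max(\al,\frac1{4N^2})$.

\noindent\textup{(ii)} If $\be>\be_c^{\rm cut}$, then $\rho_L^{\rm cut}\to\mathrm{OU}_\ld$ with $\ld=\frac1{4(N-m)^2}$, where $m>0$ is the minimizer of $F$ for $a=N$.

\noindent In both cases \eqref{dec} holds with probability tending to one, with $Q=0$ in \textup{(i)} and $\|Q\|_2^2=m$ in \textup{(ii)}.
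\end{maintheorem}

The choice $\be_L\to0$ covers $\gamma>\frac p2-1$ for every $N$. We do not treat the single value $\be=\be_c^{\rm cut}$.

Our last result concerns the dynamics. By Bourgain's theorem \cite{B} and the limiting argument of \cite[Section 3]{OQ}, the NLS flow preserves $\rho_L$. This is the only property of the flow that we use, so we state it as a hypothesis.

\begin{maintheorem}\label{thm4}
Fix $a,\be>0$ with $\be\neq\be_c(a)$, and let $Q$ be as in Theorem \ref{thm1}. Let $u$ be a random solution of \eqref{NLS} with paths in $C(\R;L^2(\T_L))$, such that $u(t)$ has law $\rho_L$ for every $t$. For each $\dl>0$ there is $c>0$ such that, for large $L$, with probability at least $1-e^{-cL}$,
\[
\sup_{|t|\le e^{cL}}\ \inf_{y,\ta}\ \big\|L^{-\frac12}u(t)-e^{i\ta}Q_y\big\|_\infty\le\dl .
\]
\end{maintheorem}

We end the introduction with remarks on related work.

\begin{remark}
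Competition between a soliton and a Gaussian background is known for the discrete NLS. We refer to Chatterjee--Kirkpatrick \cite{CK}, to Dey--Kirkpatrick--Krishnan \cite{DKK} for the free energy, and to Krishnan--Ray \cite{KR} for local limits, in dimension three and higher. The form of \eqref{F} is the continuum analogue of theirs. It also resembles the droplet problem of Biskup--Chayes--Koteck\'y \cite{BCK}. Chatterjee \cite{C} proved a statistical form of soliton resolution for lattice approximations of NLS. Theorems \ref{thm1} and \ref{thm4} give a statement of this kind for the PDE itself, with radiation carrying a positive fraction of the mass.
\end{remark}

\begin{remark}
Conditioning on mass was developed further in \cite{Br,DR}. The transitions in \cite{OST,OOT,GW} concern normalizability and are of a different nature, since $\rho_L$ is a probability measure for every $\be$. The use of Gaussian isoperimetry for large deviations, and the Herbst argument in Section \ref{SEC:3}, are standard; see Ledoux \cite{L1,L2}. Expansions of focusing Gibbs measures around the soliton manifold appear, in other regimes, in \cite{OST,SS}.
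\end{remark}

\section{Proof of Theorem \ref{thm1}: The two phases}\label{SEC:2}

Throughout, $L$ is large and constants do not depend on it. We write $\E_\ld$ for expectation under $P_\ld$. We often use the following two facts, which hold locally uniformly in $\ld$.
\begin{itemize}
\item By Fernique's theorem on unit intervals, $P_\ld(\|u\|_\infty\ge\log L)\le CLe^{-c\log^2L}$.
\item The Cameron--Martin norm of $P_\ld$ is $\sqrt2\,\|\cdot\|_\ld$.
\end{itemize}

\subsection{Wiener measure conditioned on mass}\label{SS:W}

Let $u^\perp=\sum_{k\ne0}|k|^{-1}g_ke_k$. For $s>0$ and measurable $\Phi\ge0$, define
\begin{equation}\label{Ws}
W_s(\Phi)=L^{-2}\,\E\bigg[\ind_{\{M(u^\perp)<s\}}\int_0^{2\pi}\Phi\Big(u^\perp+e^{i\ta}\sqrt{s-M(u^\perp)}\,e_0\Big)\frac{d\ta}{2\pi}\bigg].
\end{equation}
This is a nonzero finite measure on $\{M=s\}$, invariant under translations and phase rotations. Polar coordinates for the zero mode give
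\begin{equation}\label{disint}
P_\ld=D(\ld)\int_0^\infty e^{-\ld s}\,W_s\,ds,\qquad D(\ld)=\ld L^2\prod_{k\ne0}\Big(1+\frac\ld{k^2}\Big)=e^{L\sqrt\ld}\big(1-e^{-L\sqrt\ld}\big)^2 .
\end{equation}
For bounded continuous $\Phi$, the map $s\mapsto W_s(\Phi)$ is continuous, because $M(u^\perp)$ has no atoms. Hence $W_s/W_s(1)$ is the weak limit of $P_\ld(\,\cdot\,|\,|M-s|<\eps)$ as $\eps\to0$, for every $s$ and $\ld$. This is how conditioning is defined in \cite{OQ}.

For $t\ge0$, let $T_t$ replace the zero mode $z\neq0$ of $u$ by $\frac z{|z|}\sqrt{|z|^2+t}$. Then $M(T_tu)=M(u)+t$, and $T_tu-u$ is a constant of modulus at most $\sqrt{t/L}$. By \eqref{Ws},
\begin{equation}\label{mono}
W_s(\Phi\circ T_t)\le W_{s+t}(\Phi).
\end{equation}
Averaging over $t\in[0,1]$ and using \eqref{disint} gives the following comparison.

\begin{lemma}\label{LEM:comp}
Let $\Phi,\Psi\ge0$, $\ld>0$, and $s>1$.

\noindent\textup{(a)} If $\Phi(u)\le\Psi(T_tu)$ whenever $M(u)=s$ and $0\le t\le1$, then
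\[W_s(\Phi)\le D(\ld)^{-1}e^{\ld(s+1)}\,\E_\ld[\Psi;\ s\le M\le s+1].\]
\textup{(b)} If $\Phi(T_tu)\ge\Psi(u)$ whenever $M(u)=s-t$ and $0\le t\le1$, then
\[W_s(\Phi)\ge D(\ld)^{-1}e^{\ld(s-1)}\,\E_\ld[\Psi;\ s-1\le M\le s].\]
\end{lemma}

We deduce a large deviation estimate which is uniform in $s$, with the sharp constant in the exponent.

\begin{lemma}\label{LEM:dev}
Let $K\subset C(\T_L)$ be compact with $P_\ld(K)\ge\frac12$. Put
\[d_\ld(u)=\min\{\|h\|_\ld^2:\ u-h\in K\}\in[0,\infty].\]
Then, for all $s>1$ and $\ell\in\R$,
\[
W_s(d_\ld\ge\ell)\le C_\ld\exp\big(\ld s-L\sqrt\ld-\ell+C_\ld\sqrt{\ell_+}\big).
\]
\end{lemma}

\begin{proof}
Balls of $H^1$ are compact in $C(\T_L)$. So $d_\ld$ is lower semicontinuous, and the minimum is attained when finite. Borell's isoperimetric inequality \cite{Bo} gives $P_\ld(d_\ld\ge R^2)\le e^{-R^2}$ for $R\ge0$. For $t\le1$ we have $\|T_tu-u\|_\ld\le\sqrt\ld$, and so $\sqrt{d_\ld(T_tu)}\ge\sqrt{d_\ld(u)}-\sqrt\ld$. If $\ell>\ld$, apply Lemma \ref{LEM:comp}\,(a) with $\Psi=\ind_{\{d_\ld\ge R^2\}}$ and $R=\sqrt\ell-\sqrt\ld$. If $\ell\le\ld$, apply it with $\Psi=1$.
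\end{proof}

The next lemma is the characteristic function argument of \cite[Lemma 2.1]{OQ}, applied to about $L$ modes.

\begin{lemma}\label{LEM:dens}
\textup{(a)} Let $w$ be a Gaussian vector, with any mean, in the real Hilbert space $L^2(\T_L;\C)$. Suppose that its covariance has at least $c_0L$ eigenvalues that are at least $c_0$. Then $M(w)$ has a density bounded by $C(c_0)L^{-1/2}$.

\noindent\textup{(b)} Let $w$ have law $P_\ld$. Suppose that $\|h\|_1+\|h\|_2\le C\sqrt L$ and $\E M(h+w)=s+O(1)$. Then $P_\ld(s-1\le M(h+w)\le s)\ge cL^{-1/2}$.
\end{lemma}

\begin{proof}
If $\xi$ is a real Gaussian variable with variance $v$, then $|\E e^{i\omega\xi^2}|\le(1+4v^2\omega^2)^{-1/4}$. Diagonalizing the covariance, we obtain
\begin{equation}\label{char}
|\E e^{i\omega M(w)}|\le(1+4c_0^2\omega^2)^{-c_0L/4}.
\end{equation}
The right side has integral $O(L^{-1/2})$, which proves (a).

In (b), $M(h+w)=\sum_k|\hat h_k+\hat w_k|^2$ is a sum of independent terms, and its variance is comparable to $L$. Since $|\hat h_k|\le C$, the centered absolute third moments have sum $O(L)$. By Lyapunov's theorem, the standardized sum converges in law to a standard Gaussian. By \eqref{char}, applied with the modes $|k|\le1$, its characteristic function is dominated by $(1+c\omega^2)^{-1}$. So the densities converge uniformly, and (b) follows.
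\end{proof}

\subsection{The variational problem}

We recall two classical facts. Let $\be,m>0$.
\begin{itemize}
\item The ground state $Q$ solves $-Q''+\ld Q=\be Q^{p-1}$ with $\ld=-e'(m)$, and is a power of a rescaled hyperbolic secant. If $\|\phi_n\|_2^2\to m$ and $E(\phi_n)\to e(m)$, then $\inf_{y,\ta}\|\phi_n-e^{i\ta}Q(\cdot-y)\|_{H^1(\R)}\to0$. See Cazenave--Lions \cite{CL}.
\item The operator $\mathcal L_-=-\partial_x^2+\ld-\be Q^{p-2}$ is nonnegative, with kernel spanned by $Q$. The operator $\mathcal L_+=-\partial_x^2+\ld-(p-1)\be Q^{p-2}$ has exactly one negative eigenvalue, with an even eigenfunction, and its kernel is spanned by $Q'$. See Weinstein \cite{W}.
\end{itemize}
We also note that
\begin{equation}\label{leg}
\frac1{4(a-m)}=\sup_{\ld>0}\big(\sqrt\ld-\ld(a-m)\big),
\end{equation}
with equality at $\ld=\ld(m)$. The supremum is infinite for $m=a$.

\begin{lemma}\label{LEM:F}
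The set $\fM$ of minimizers of $F$ is as described after \eqref{bc}. If $0<m\in\fM$, then $F''(m)>0$ and $-e'(m)=\ld(m)$.
\end{lemma}

\begin{proof}
We have
\[F(m)-F(0)=m^q\Big(\frac{m^{1-q}}{4a(a-m)}-\kappa(\be)\Big).\]
The fraction has its unique minimum at $m_c$, where it equals $\kappa(\be_c)$. This gives the threshold. Next,
\[4(a-m)^2F'(m)=1-4q\kappa(\be)\,m^{q-1}(a-m)^2 .\]
The function $m^{q-1}(a-m)^2$ has a single critical point in $(0,a)$, which is its maximum. If $F$ has a positive minimizer, then $F'$ is negative somewhere. In that case $F'$ has exactly two zeros, both simple, and the minimizer is the larger one. The last claim is the equation $F'(m)=0$.
\end{proof}

\subsection{Lower bound}\label{SS:low}

Fix $m\in\fM$, and define
\[
\cS_m(\dl)=\Big\{u:\ \inf_{y,\ta}\|L^{-\frac12}u-e^{i\ta}Q_y\|_\infty\le\dl\Big\}.
\]
Let $F_L$ be the function \eqref{F} with parameters $a_L,\be_L$. Put $m_L=0$ if $m=0$. Otherwise, let $m_L\to m$ be the critical point of $F_L$ given by the implicit function theorem. We set
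\begin{gather*}
\Xi_m=-LF_L(m_L)+\frac{2\be}p\,\Gamma\Big(1+\frac p2\Big)(a-m)^{\frac p2}L^{2-\frac p2}+\nu_m\log L,\\
R_L=L^{2-\frac p2}+\log L ,
\end{gather*}
where $\nu_0=-\frac12$ and $\nu_m=\frac32$ for $m>0$. Note that $R_L=o(L)$.

\begin{proposition}\label{PROP:low}
For each $\dl>0$, we have $\log W_{a_LL}(e^V;\cS_m(\dl))\ge\Xi_m-o(R_L)$.
\end{proposition}

In this proof, and in the proof of Proposition \ref{PROP:up}, the symbols $a,\be,m,F,Q$ and $\ld=\ld(m)$ stand for their $L$-dependent versions. This changes $\dl$ by $o(1)$ and $\Xi_m$ by $o(R_L)$. We put $r=a-m=\frac1{2\sqrt\ld}$ and identify $\T_L$ with $[-\frac L2,\frac L2]$.

\begin{proof}
Let $h=\sqrt L\,Q$ on $[-\frac L2,\frac L2]$. For $A\ge0$ and $z\in\C$, put
\[
n(A,z)=\tfrac2p\big(|A+z|^p-A^p\big)-2A^{p-1}\Re z,\qquad \mathcal N(w)=\be L^{1-\frac p2}\int n(h,w).
\]
By convexity, $n\ge0$. Write $u=h+w$ in the Cameron--Martin formula, which produces the factor $\exp(-\|h\|_\ld^2-2\Re\langle h,w\rangle_\ld)$. By the equation for $Q$, the term linear in $w$ cancels the linear term of $V(h+w)$. What remains of it is a multiple of $h'(\frac L2)\Re w(\frac L2)$, which is exponentially small if $\|w\|_\infty\le\sqrt L$. Moreover,
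\[\|h\|_\ld^2-V(h)=L(e(m)+\ld m)+o(1).\]
By \eqref{disint} and \eqref{leg}, for every measurable $\cC\subset\{\|w\|_\infty\le\sqrt L\}$ we obtain
\begin{equation}\label{shift}
D(\ld)^{-1}e^{\ld aL}\,\E_\ld\big[e^{V(u)};\,u-h\in\cC\big]=(1+o(1))\,e^{-LF(m)}\,\E_\ld\big[e^{\mathcal N};\,\cC\big].
\end{equation}

Let $I=\{|x|\le\log^2L\}$. Outside $I$ we have $h\le L^{-10}$. Hence, for $\|w\|_\infty\le\sqrt L$,
\begin{equation}\label{outside}
\be L^{1-\frac p2}\int_{I^c}n(h,w)=\frac{2\be}pL^{1-\frac p2}\,Y+o(1),\qquad Y:=\int_{I^c}|w|^p .
\end{equation}
We have $\E_\ld Y=(1+o(1))\Gamma(1+\frac p2)r^{p/2}L$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}Y\le CL$. Now take
\[
\cC=\big\{\|w\|_\infty\le\log L,\quad aL-1\le M(h+w)\le aL,\quad Y\ge\E_\ld Y-L^{9/10}\big\}.
\]
Since $\E_\ld M(h+w)=aL+o(1)$, Lemma \ref{LEM:dens}\,(b) and Chebyshev's inequality give $P_\ld(\cC)\ge cL^{-1/2}$. As $n\ge0$, the logarithm of \eqref{shift} is at least
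\begin{equation}\label{onecell}
-LF(m)+\tfrac{2\be}p\Gamma(1+\tfrac p2)r^{\frac p2}L^{2-\frac p2}-\tfrac12\log L-o(R_L).
\end{equation}

If $m>0$, then
\[\|e^{i\ta}Q_y-e^{i\ta'}Q_{y'}\|_\infty\ge c\min\big(1,\operatorname{dist}((y,\ta),(y',\ta'))\big).\]
So the images of $h+\cC$ under a grid of translations and phase rotations with spacing $L^{-1/2}\log^2L$ are disjoint. There are at least $cL^2/\log^4L$ of them, and they all contribute equally. This adds $(2-o(1))\log L$ to \eqref{onecell}.

It remains to pass to $W_{aL}$. If $\|u\|_\infty\le C\sqrt L$, $M(u)\le CL$ and $t\le1$, then
\begin{equation}\label{Terr}
|V(T_tu)-V(u)|\le CL^{\frac{1-p}2}\int(1+|u|)^{p-1}\le C\big(1+L^{\frac{3-p}2}\big)=o(R_L).
\end{equation}
Also, $T_t$ maps the sets above into $\cS_m(\dl)$. We conclude by Lemma \ref{LEM:comp}\,(b).
\end{proof}

\subsection{Upper bound}\label{SS:up}

Here $a,\be,E,e,F$ refer to the limiting parameters, while $V$ is defined with $\be_L$. We consider continuous functions $u$ with $M(u)=a_LL$. Put $b=\log L$, and measure the mass and the kinetic energy of the peaks of $u$ by
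\[
\mu(u)=\frac1L\int(|u|-b)_+^2,\qquad \tau(u)=\frac1L\inf\big\{\|h'\|_2^2:\ h\in H^1,\ \|u-h\|_\infty<b\big\}.
\]

\begin{lemma}\label{LEM:trunc}
Let $h\in H^1(\T_L)$ satisfy $\|u-h\|_\infty<b$. Put $f=h/\sqrt L$ and $\phi=L^{-\frac12}(|h|-2b)_+\,h/|h|$. Then $\phi$ vanishes at some point. Cutting the circle there and extending by zero, we regard $\phi$ as an element of $H^1(\R)$. We have
\begin{gather}
\|\phi\|_2^2\le\mu(u)\le\|f\|_2^2,\label{t1}\\
\|\phi\|_2^2+\|f-\phi\|_2^2\le\|f\|_2^2,\qquad\|\phi'\|_2^2+\|f'-\phi'\|_2^2\le\|f'\|_2^2,\label{t2}\\
V(u)/L\le(1+\eps)\tfrac{2\be_L}p\|\phi\|_p^p+C_\eps\,(b/\sqrt L)^{p-2}\qquad\text{for every }\eps>0.\label{t3}
\end{gather}
In particular,
\begin{equation}\label{coer}
V(u)/L\le\tfrac12\tau(u)+C .
\end{equation}
\end{lemma}

\begin{proof}
Pointwise, $\sqrt L|\phi|\le(|u|-b)_+\le|h|$, which gives \eqref{t1}. Since $b^2>a_L$, there is a point where $|u|\le b$, and $\phi$ vanishes there.

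The projection $\Pi$ of $\C$ onto the disc of radius $2b$ satisfies
\[|\Pi z-\Pi z'|^2+|(z-\Pi z)-(z'-\Pi z')|^2\le|z-z'|^2 .\]
Since $\sqrt L\phi=h-\Pi h$, this gives \eqref{t2}.

Next, $|u|\le\sqrt L|\phi|+3b$. Distinguishing whether $|u|/b$ is large or not, we obtain
\[|u|^p\le(1+\eps)(\sqrt L|\phi|)^p+C_\eps b^{p-2}|u|^2,\]
and \eqref{t3} follows. Finally, \eqref{coer} follows from \eqref{t3} and the Gagliardo--Nirenberg inequality $\|\phi\|_p^p\le C\|\phi'\|_2^{(p-2)/2}\|\phi\|_2^{(p+2)/2}$, because $p<6$.
\end{proof}

Let $\Lambda\subset(0,\infty)$ be a finite set containing $\ld(m)$ for all $m\in\fM$. For each $\ld\in\Lambda$, let $K^\ld$ be a compact subset of $\{\|\psi\|_\infty<b\}$, and define $d_\ld$ from $K^\ld$ as in Lemma \ref{LEM:dev}. By \eqref{t1},
\begin{equation}\label{dlow}
d_\ld(u)\ge L\big(\tau(u)+\ld\mu(u)\big).
\end{equation}
We define
\[
J(u)=\max_{\ld\in\Lambda}\big(d_\ld(u)+L\sqrt\ld-\ld a_LL\big).
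\]
For $m\in\fM$, let $\mathcal O_m(\dl)$ be the set of functions of the form \eqref{dec}, with $Q$ of mass $m$ and $\psi\in K^{\ld(m)}$. For large $L$ we have $\mathcal O_m(\dl)\subset\cS_m(2\dl)$.

The following deterministic lemma is the main step.

\begin{lemma}\label{LEM:cpt}
For every $\dl>0$ there are $\Lambda$, $\eps>0$ and $L_0$, independent of the sets $K^\ld$, with the following property. If $L\ge L_0$ and $J(u)-V(u)\le L(\min F+\eps)$, then
\[
J(u)-V(u)\ge L(\min F-\dl)\qquad\text{and}\qquad u\in\bigcup_{m\in\fM}\mathcal O_m(\dl).
\]
\end{lemma}

\begin{proof}
Suppose not. Enumerate the positive rationals, and let $\Lambda_n$ consist of the first $n$ of them and the numbers $\ld(m)$, $m\in\fM$. There are counterexamples $u_n$ with $\Lambda=\Lambda_n$, $\eps=1/n$ and $L=L_n\ge n$. Write $\mu_n,\tau_n,J_n,V_n$ for the corresponding values. Passing to a subsequence, we may assume that $\mu_n\to m\in[0,a]$.

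By \eqref{dlow}, for each $\ld\in\bigcup_n\Lambda_n$ and large $n$,
\begin{equation}\label{c1}
\tau_n-\frac{V_n}L+\sqrt\ld-\ld(a_L-\mu_n)\le\frac{J_n-V_n}L\le\min F+\frac1n .
\end{equation}
Together with \eqref{coer}, this shows that $\tau_n$ and $V_n/L$ are bounded.

Let $h_n$ be any functions with $\|u_n-h_n\|_\infty<b$ and $\|h_n'\|_2^2=O(L)$. Define $f_n,\phi_n$ as in Lemma \ref{LEM:trunc}. Then $\phi_n$ is bounded in $H^1(\R)$. Since $e$ is continuous and nonincreasing, \eqref{t1}--\eqref{t3} give
\begin{equation}\label{c2}
\begin{aligned}
\|f_n'\|_2^2-\frac{V_n}L&\ge\|\phi_n'\|_2^2-\frac{V_n}L\ge E(\phi_n)-o(1)\\
&\ge e(\|\phi_n\|_2^2)-o(1)\ge e(m)-o(1).
\end{aligned}
\end{equation}
In particular, $\liminf(\tau_n-V_n/L)\ge e(m)$. Insert this in \eqref{c1} and take the supremum over $\ld$, using \eqref{leg}. We find that $m<a$, that $m\in\fM$, and that $(J_n-V_n)/L\to\min F$. So the first conclusion holds for large $n$.

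Now take $\ld=\ld(m)$, and let $h_n$ attain $d_\ld(u_n)$. Since $F(m)=e(m)+\sqrt\ld-\ld(a-m)$, the upper bound on $J_n-V_n$ gives
\[
\|f_n'\|_2^2-\frac{V_n}L+\ld\|f_n\|_2^2\le e(m)+\ld m+o(1).
\]
Compare this with \eqref{c2} and with $\|f_n\|_2^2\ge\mu_n$. It follows that $\|f_n\|_2^2\to m$ and that every term in \eqref{c2} tends to $e(m)$. In particular, $\|f_n'\|_2^2-\|\phi_n'\|_2^2\to0$ and $E(\phi_n)\to e(m)$.

If $m=0$, then $\|\phi_n\|_2\to0$ and $\|\phi_n\|_p\to0$. Hence $\phi_n\to0$ in $H^1$.

If $m>0$, then $\be>0$ and $e$ is strictly decreasing, so $\|\phi_n\|_2^2\to m$. By \cite{CL}, $\phi_n-e^{i\ta_n}Q(\cdot-y_n)\to0$ in $H^1(\R)$ for some $y_n,\ta_n$. The function $\phi_n$ vanishes outside an interval of length $L$. So $y_n$ lies in this interval, and its distance to the endpoints tends to infinity. Therefore $\|\phi_n-e^{i\ta_n}Q_{y_n}\|_{H^1(\T_L)}\to0$.

In both cases, \eqref{t2} gives $\|f_n-\phi_n\|_{H^1(\T_L)}\to0$. Since $u_n-\sqrt Lf_n\in K^\ld$, we conclude that $u_n\in\mathcal O_m(\dl)$ for large $n$. This is a contradiction.
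\end{proof}

Given $\dl$, fix $\Lambda$ and $\eps$ as in Lemma \ref{LEM:cpt}. For large $L$ we can choose the sets $K^\ld$ with $P_\ld(K^\ld)\ge\frac12$. By inner regularity, we may also require $K^{\ld(m)}$ to lie in any given Borel set of $P_{\ld(m)}$-measure at least $\frac34$. Lemma \ref{LEM:dev} gives
\[
W_{a_LL}(J\ge j)\le C\exp\big(-j+C\sqrt{|j|+L}\big),\qquad j\in\R .
\]
By \eqref{dlow} and \eqref{coer}, we have $J\ge-CL$ and $V\le\frac12J+CL$.

Fix $\eta\in\R$, and let $A$ be a measurable set on which $J-V\ge\eta L$. Decompose $A$ according to $j\le J<j+1$, $j\in\mathbb Z$. Use $V\le j+1-\eta L$ for $j\le C'L$, and $V\le\frac{j+1}2+CL$ for $j>C'L$, where $C'$ is large. Summing over $j$, we obtain
\[
W_{a_LL}(e^V;A)\le\exp\big(-\eta L+O(\sqrt L)\big).
\]
By Lemma \ref{LEM:cpt}, this yields
\begin{gather}
Z_L\le\exp\big(-L(\min F-\dl)+O(\sqrt L)\big),\label{up1}\\
W_{a_LL}\Big(e^V;\ u\notin\bigcup_{m\in\fM}\mathcal O_m(\dl)\Big)\le\exp\big(-L(\min F+\eps)+O(\sqrt L)\big).\label{up2}
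\end{gather}
Proposition \ref{PROP:low} gives $Z_L\ge\exp(-L\min F-o(L))$. So \eqref{up1} proves part (i) of Theorem \ref{thm1}, and \eqref{up2} proves part (ii).

\subsection{Weak convergence}\label{SS:weak}

Let $\Phi$ be a bounded Lipschitz function on $C([-R,R])$, and put
\[\overline\Phi(u)=\frac1L\int_{\T_L}\Phi(u(x+\cdot))\,dx .\]
By translation invariance, $\rho_L(\Phi)=\rho_L(\overline\Phi)$ and $\E_\ld\Phi=\E_\ld\overline\Phi$. The Sobolev inequality on intervals of length $2R$ gives
\[
|\overline\Phi(u+g)-\overline\Phi(u)|\le CL^{-\frac12}\|g\|_{H^1}.
\]
By the Poincar\'e inequality, the variance of $\overline\Phi$ under $P_\ld$ is therefore $O(1/L)$. So we may apply part (ii) with $K_L=\{|\overline\Phi-\E_\ld\Phi|\le\dl\}$.

Adding $\sqrt Le^{i\ta}Q_y$ changes $\overline\Phi$ by $O(L^{-1}\log^2L)$, because $\Phi$ is bounded and Lipschitz and $Q$ decays exponentially. Hence \eqref{dec} implies $|\overline\Phi(u)-\E_\ld\Phi|\le C\dl+o(1)$. Since $\dl$ is arbitrary and $\E_\ld\Phi\to\mathrm{OU}_\ld(\Phi)$, we obtain $\rho_L(\Phi)\to\mathrm{OU}_\ld(\Phi)$. This proves part (iii), and completes the proof of Theorem \ref{thm1}.

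\section{Proof of Theorem \ref{thm2}: The critical coupling}\label{SEC:3}

We show that Proposition \ref{PROP:low} is sharp. We keep the notation of Subsection \ref{SS:low}.

\begin{proposition}\label{PROP:up}
Let $m\in\fM$. For every small $\eps>0$ there is $\dl>0$ such that, for large $L$,
\[\log W_{a_LL}(e^V;\cS_m(\dl))\le\Xi_m+C\eps R_L,\]
where $C$ does not depend on $\eps$.
\end{proposition}

Put $\s^2=\frac1{4\ld^{3/2}}$, which is the limiting variance of $M/\sqrt L$ under $P_\ld$. Define
\begin{gather*}
B(w)=\be\int Q^{p-2}\big((p-1)(\Re w)^2+(\Im w)^2\big),\\
\ell_0(w)=\int Q\Re w,\qquad\ell_1(w)=\int Q'\Re w,\qquad\ell_2(w)=\int Q\Im w .
\end{gather*}
The form $\|w\|_\ld^2-B(w)$ has a negative direction. The next lemma shows that it is compensated by the cost of exchanging mass with the radiation.

\begin{lemma}\label{LEM:coer}
Let $m>0$. There are $\zeta\in(0,2/\s^2)$ and $\eps_0>0$ such that, for $\eps\le\eps_0$, $|\ld'-\ld|\le\eps_0$ and large $L$, the form
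\[\widetilde B=(1+2\eps)B-\zeta\ell_0^2-\ell_1^2-\ell_2^2\]
satisfies $\widetilde B(w)\le(1-\eps_0)\|w\|_{\ld'}^2$ on $H^1(\T_L)$. Moreover, with $h=\sqrt LQ$,
\begin{equation}\label{tilt}
\E_{\ld'}\big[e^{\widetilde B(w)};\ aL\le M(h+w)\le aL+1\big]\le CL^{-\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
We first work on $\R$ with the limiting parameters. Parametrize the ground states by $\ld$, and let $m'=\partial_\ld\|Q\|_2^2>0$. Since $e'(m)=-\ld$, we have $F''(m)=-1/m'+1/\s^2$. This is positive by Lemma \ref{LEM:F}. So we can choose $\zeta$ with $2/m'<\zeta<2/\s^2$.

We have $\mathcal L_+\partial_\ld Q=-Q$ and $\langle Q,\partial_\ld Q\rangle=m'/2$. Write a real even function as $f=t\,\partial_\ld Q+f_1$ with $f_1\perp Q$. Then
\[
\langle f,\mathcal L_+f\rangle+\zeta\langle Q,f\rangle^2=t^2\,\frac{m'}2\Big(\frac{\zeta m'}2-1\Big)+\langle f_1,\mathcal L_+f_1\rangle .
\]
On even functions, $\mathcal L_+$ is invertible with one negative eigenvalue. The function $f_1$ is $\mathcal L_+$-orthogonal to the negative direction $\partial_\ld Q$. So the last term is positive unless $f_1=0$.

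On odd functions, $\mathcal L_+$ is nonnegative with kernel spanned by $Q'$. Also, $\mathcal L_-$ is nonnegative with kernel spanned by $Q$. Hence
\[
\|w\|_\ld^2-B(w)+\zeta\ell_0(w)^2+\ell_1(w)^2+\ell_2(w)^2>0\qquad\text{for }w\ne0 .
\]
This form is a compact perturbation of $\|w\|_\ld^2$, so it is at least $c\|w\|_\ld^2$.

On $\T_L$, choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|x|\le L/8$, $\chi_1=0$ for $|x|\ge L/4$, and $|\chi_j'|\le C/L$. Then
\[\|w\|_\ld^2=\|\chi_1w\|_\ld^2+\|\chi_2w\|_\ld^2+O(L^{-2})\|w\|_2^2 .\]
Replacing $w$ by $\chi_1w$ changes $B$ and $\ell_j^2$ by $O(e^{-cL})\|w\|_2^2$. So the lower bound holds on $\T_L$ with $c/2$. It is stable under small changes of the parameters, and the first claim follows.

Let $\beta_j\le1-\eps_0$ be the eigenvalues of $\widetilde B$ relative to $\|\cdot\|_{\ld'}^2$. Then
\[\sum_j|\beta_j|\le C\,\E_{\ld'}\big[B+\ell_0^2+\ell_1^2+\ell_2^2\big]\le C .\]
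Therefore $\E_{\ld'}e^{\widetilde B}=\prod_j(1-\beta_j)^{-1/2}\le C$. After normalization, $e^{\widetilde B}P_{\ld'}$ is a Gaussian measure. Since $\widetilde B\ge-C\|\cdot\|_2^2$, its covariance dominates that of $P_{\ld'+C}$. Now \eqref{tilt} follows from Lemma \ref{LEM:dens}\,(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:up}]
By Lemma \ref{LEM:comp}\,(a) and \eqref{Terr}, it suffices to estimate
\begin{equation}\label{target}
D(\ld)^{-1}e^{\ld aL}\,\E_\ld\big[e^V;\ \cS_m(2\dl),\ aL\le M\le aL+1\big].
\end{equation}

\noindent$\bullet$ {\bf Step 1:} Covering by cells.
Put $\dl'=C\dl^{1/4}$ and
\[
\cC=\big\{\|w\|_\infty\le\dl'\sqrt L,\quad|\ell_1(w)|+|\ell_2(w)|\le C,\quad aL\le M(h+w)\le aL+1\big\}.
\]
If $m=0$, the event in \eqref{target} lies in $\cC$. If $m>0$, we claim that it is covered by $O(L^2)$ images of $h+\cC$ under translations and phase rotations.

Let $v=u/\sqrt L$ satisfy $\|v-e^{i\ta_0}Q_{y_0}\|_\infty\le2\dl$. Consider $\varphi(y,\ta)=\Re\int e^{-i\ta}vQ_y$. Up to an error $O(\dl)$, it equals
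\[\|Q_y\|_2^2-\tfrac12\|e^{i\ta}Q_y-e^{i\ta_0}Q_{y_0}\|_2^2 .\]
So at a maximum point of $\varphi$, the last norm is $O(\dl^{1/2})$. Interpolating with the $H^1$-norm gives $\|v-e^{i\ta}Q_y\|_\infty\le C\dl^{1/4}$ there.

The gradient of $\varphi$ is uniformly Lipschitz, because $v$ is bounded and $Q_y'$ has bounded variation. Take a grid of $O(L^2)$ points $(y,\ta)$ with spacing at most $L^{-1/2}$. At the grid point nearest to the maximum, $|\nabla\varphi|\le CL^{-1/2}$. For this point, put $w=e^{-i\ta}u(\cdot+y)-h$. Then $\ell_1(w)=-\sqrt L\,\partial_y\varphi$ and $\ell_2(w)=\sqrt L\,\partial_\ta\varphi$. Thus $w\in\cC$, which proves the claim.

By \eqref{shift}, it remains to show that
\begin{equation}\label{cell}
\log\E_\ld[e^{\mathcal N};\cC]\le\tfrac{2\be}p\Gamma(1+\tfrac p2)r^{\frac p2}L^{2-\frac p2}-\tfrac12\log L+C\eps R_L .
\end{equation}

\noindent$\bullet$ {\bf Step 2:} The non-quadratic part.
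By Taylor's formula and homogeneity,
\[
n(A,z)\le(1+\eps)A^{p-2}\big((p-1)(\Re z)^2+(\Im z)^2\big)+C_\eps\tfrac2p|z|^p .
\]
We use this on $I$, and \eqref{outside} on $I^c$. On $\cC$ we obtain $\mathcal N\le(1+\eps)B+G+o(1)$, where
\[
G(w)=\frac{2\be}pL^{1-\frac p2}\int\big(C_\eps\ind_I+\ind_{I^c}\big)\,|w|^2\min\big(|w|,\dl'\sqrt L\big)^{p-2}.
\]
Put $\vartheta=C'_\eps(\dl')^{p-2}$ with $C_\eps'$ large. Then $G\le\vartheta\ld M$, and the Cameron--Martin gradient satisfies $|\nabla G|^2\le2\vartheta G$. So $\Upsilon(t)=\log\E_\ld e^{tG}$ is finite for $0\le t<1/\vartheta$. The Gaussian logarithmic Sobolev inequality gives
\[t\Upsilon'-\Upsilon\le\vartheta t^2\Upsilon',\qquad\text{that is,}\qquad(\Upsilon/t)'\le\vartheta\Upsilon' .\]
Integrating, we obtain $\Upsilon(t)\le t\,\E_\ld G/(1-\vartheta t)$.

Take $t=2+1/\eps$, and choose $\dl$ so small that $\vartheta t\le\eps$. Since $(1+\eps)\frac t{t-1}=1+2\eps$, H\"older's inequality yields
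\begin{equation}\label{hold}
\E_\ld[e^{\mathcal N};\cC]\le C\exp\Big(\frac{\E_\ld G}{1-\eps}\Big)\,\E_\ld\big[e^{(1+2\eps)B};\cC\big]^{1-\frac1t}.
\end{equation}
Here $\E_\ld G\le(1+o(1))\frac{2\be}p\Gamma(1+\frac p2)r^{p/2}L^{2-p/2}$.

\smallskip
\noindent$\bullet$ {\bf Step 3:} The quadratic part.
We show that the last expectation in \eqref{hold} is $O(L^{-1/2})$, which gives \eqref{cell}. For $m=0$ we have $B=0$, and this is Lemma \ref{LEM:dens}\,(a).

Let $m>0$, and put $X=(M(w)-rL)/\sqrt L$. On $\cC$, the mass constraint gives $|X+2\ell_0|\le2L^{-1/2}$. Also $|\ell_0|\le C\dl'\sqrt L$. Therefore, on $\cC$,
\[
|X|\le C\dl'\sqrt L,\qquad(1+2\eps)B\le\widetilde B+\tfrac\zeta4X^2+C .
\]
Decompose $\cC$ according to $j\le X<j+1$, where $j\in\mathbb Z$ and $|j|\le C\dl'\sqrt L$. Put $\omega=j/\s^2$ and $\ld_j=\ld-\omega/\sqrt L$. On the $j$th piece, $1\le e^{\omega(X-j)+|\omega|}$.

The measure $e^{\omega X}P_\ld$ is a multiple of $P_{\ld_j}$. By \eqref{disint} and Taylor's formula for $\sqrt{\ld_j}$, its total mass is
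\[
e^{-\omega r\sqrt L}\,\frac{D(\ld)}{D(\ld_j)}\le C\exp\Big((1+C\dl')\frac{\s^2\omega^2}2\Big).
\]
For small $\dl$ we have $|\ld_j-\ld|\le\eps_0$. By \eqref{tilt}, the $j$th piece then contributes at most
\[
CL^{-\frac12}\exp\Big(j^2\Big(\frac\zeta4-\frac{1-C\dl'}{2\s^2}\Big)+C|j|\Big).
\]
Since $\zeta<2/\s^2$, the coefficient of $j^2$ is negative for small $\dl$. Summing over $j$ completes the proof.
\end{proof}

We now prove Theorem \ref{thm2}. Here $\fM=\{0,m_c\}$. For small $\dl$, we have $\cS_{m_c}(\dl)\subset\mathcal A$ and $\cS_0(\dl)\subset\mathcal A^c$. By \eqref{up2} and Proposition \ref{PROP:low}, the complement of these two sets has exponentially smaller weight than either of them. Since $\eps$ is arbitrary, Propositions \ref{PROP:low} and \ref{PROP:up} give
\[
\log\frac{\rho_L(\mathcal A)}{\rho_L(\mathcal A^c)}=\Xi_{m_c}-\Xi_0+o(R_L).
\]
We have $a-m_c=a/q$ and $\nu_{m_c}-\nu_0=2$. So the lower order terms add up to $(1+o(1))\Delta_L$.

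The difference $F_L(0)-F_L(m_L)$ is a smooth function of $\be_L$ which vanishes at $\be_c$. Since $m_L$ is a critical point of $F_L$, its derivative at $\be_c$ is
\[
\kappa'(\be_c)m_c^q=\frac4{(6-p)\be_c}\cdot\frac{q-1}{4a}.
\]
This proves the formula in Theorem \ref{thm2}. The conditional form of Theorem \ref{thm1}\,(ii) follows from \eqref{up2} and Proposition \ref{PROP:low}. The conditional form of part (iii) then follows as in Subsection \ref{SS:weak}, since $\mathcal A$ is translation invariant.

\section{Proof of Theorem \ref{thm3}: The measure with a mass cutoff}

We now display the dependence on $a$, and write $\mathsf f(a,\be)=\min F$. This is a continuous function. By \eqref{disint},
\[
\rho_L^{\rm cut}=\int_0^N\rho_{L,a}\,\pi_L(da),\qquad\pi_L(da)\propto e^{-\al aL}Z_L(a)\,da .
\]
Theorem \ref{thm1}\,(i) holds along all convergent sequences of parameters. So $L^{-1}\log Z_L(a)\to-\mathsf f(a,\be)$ locally uniformly in $a>0$.

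To exclude small $a$, let $a\le\eta\le1$ and $t=(\eta-a)L$. Then $\|T_tu-u\|_\infty\le1$, and so $V(u)\le2V(T_tu)+CL^{2-p/2}$. By \eqref{mono},
\[
\sup_{a\le\eta}Z_L(a)\le e^{o(L)}\,W_{\eta L}(e^{2V})=\exp\big(-L\,\mathsf f(\eta,2\be)+o(L)\big).
\]
Moreover, $\mathsf f(\eta,2\be)\to\infty$ as $\eta\to0$. Hence $\pi_L$ concentrates on the minimizers of $\al a+\mathsf f(a,\be)$ over $(0,N]$.

Writing $a=m+r$, we have to minimize
\[
\al m-\kappa(\be)m^q+\al r+\frac1{4r}\qquad\text{over}\quad m\ge0,\quad r>0,\quad m+r\le N .
\]
This expression is strictly concave in $m$ if $\be>0$, and strictly increasing in $m$ if $\be=0$. So a minimizer has $m=0$ or $m+r=N$.

Among pairs with $m=0$, the unique minimizer is $r=r_0$. By \eqref{bcut}, if $\be<\be_c^{\rm cut}$ then every pair with $m>0$ and $m+r=N$ has a strictly larger value. If $\be>\be_c^{\rm cut}$, then some such pair has a strictly smaller value. The minimum in \eqref{bcut} is attained and positive, because the expression in parentheses is at least $m/(4N^2)$ and blows up as $m\to N$.

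Consequently, for $\be<\be_c^{\rm cut}$, the measure $\pi_L$ converges to the point mass at $a=r_0$, and $0$ is the only minimizer of $F$ for this $a$. For $\be>\be_c^{\rm cut}$, it converges to the point mass at $a=N$, and the only minimizer of $F$ is positive. Parts (ii) and (iii) of Theorem \ref{thm1} hold along every sequence $a_L$ tending to this value of $a$. They therefore pass to the mixture $\rho_L^{\rm cut}$. Since $\frac1{4r_0^2}=\max(\al,\frac1{4N^2})$, this proves Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm4}: Persistence under the flow}

We first show that $\rho_L(\|u\|_{C^{1/4}}^n)\le e^{o(L)}$ for every fixed $n$. For any $n'\geq1$, Lemma \ref{LEM:comp}\,(a) with $\ld=1$ gives
\[W_{aL}\big(\|u\|_{C^{1/4}}^{n'}\big)\le e^{aL+1}\,\E_1\big(1+\|u\|_{C^{1/4}}\big)^{n'}\le C_{n'}Le^{aL}.\]
By H\"older's inequality and Theorem \ref{thm1}\,(i), for every $\eps>0$,
\[
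\limsup_{L\to\infty}\frac1L\log\rho_L\big(\|u\|_{C^{1/4}}^n\big)\le\mathsf f(a,\be)-\frac{\mathsf f(a,(1+\eps)\be)}{1+\eps}+a\eps .
\]
The right side tends to $0$ with $\eps$, which proves the claim.

Let $u_\eta$ be a spatial mollification of $u$ at scale $\eta\le1$. Then $\|u-u_\eta\|_\infty\le C\eta^{1/4}\|u\|_{C^{1/4}}$. By \eqref{NLS},
\[\|\partial_tu_\eta\|_\infty\le C\eta^{-2}\|u\|_\infty+C\|u\|_\infty^{p-1}.\]
For $|t-t'|\le1$, choose $\eta=|t-t'|^{4/9}$. Since $u$ has law $\rho_L$ at all times, Minkowski's inequality gives
\[
\E\,\|u(t)-u(t')\|_\infty^{18}\le e^{o(L)}|t-t'|^2 .
\]
By Kolmogorov's chaining argument, on any interval $[t_1,t_1+t_0]$ with $t_0\le1$,
\[
\mathbb P\Big(\sup_{t_1\le t\le t_1+t_0}\|u(t)-u(t_1)\|_\infty>1\Big)\le e^{o(L)}t_0^2 .
\]
Here the continuous modification coincides with $u$, because $u$ is continuous in $L^2$.

By Theorem \ref{thm1}\,(ii), there is $c_0>0$ such that $\rho_L(\cS_m(\dl/2)^c)\le e^{-c_0L}$. Put $t_0=e^{-c_0L/2}$ and $c=c_0/5$, and divide $[-e^{cL},e^{cL}]$ into intervals of length at most $t_0$. Suppose that $u\in\cS_m(\dl/2)$ at each left endpoint, and that $u$ moves by at most $1$ in $L^\infty$ on each interval. Then $u(t)\in\cS_m(\dl)$ for all $|t|\le e^{cL}$. The probability that one of these conditions fails is at most
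\[
Ce^{cL}t_0^{-1}\big(e^{-c_0L}+e^{o(L)}t_0^2\big)\le e^{-cL}
\]
for large $L$. This proves Theorem \ref{thm4}.

\begin{thebibliography}{99}

\bibitem{BCK} M.~Biskup, L.~Chayes, R.~Koteck\'y, \emph{Critical region for droplet formation in the two-dimensional Ising model}, Comm. Math. Phys. 242 (2003).

\bibitem{Bo} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975).

\bibitem{B} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994).

\bibitem{Br} J.~T.~Brereton, \emph{Invariant measure construction at a fixed mass}, arXiv:1802.00902.

\bibitem{CL} T.~Cazenave, P.-L.~Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982).

\bibitem{C} S.~Chatterjee, \emph{Invariant measures and the soliton resolution conjecture}, Comm. Pure Appl. Math. 67 (2014).

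\bibitem{CK} S.~Chatterjee, K.~Kirkpatrick, \emph{Probabilistic methods for discrete nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 65 (2012).

\bibitem{DKK} P.~Dey, K.~Kirkpatrick, K.~Krishnan, \emph{Phase transition for discrete nonlinear Schr\"odinger equation in three and higher dimensions}, preprint.

\bibitem{DR} V.~D.~Dinh, N.~Rougerie, \emph{From bosonic canonical ensembles to non-linear Gibbs measures}, arXiv:2412.13597.

\bibitem{GW} D.~Greco, Y.~Wang, \emph{Phase transition for weakly interacting focusing Gibbs measures with harmonic potential}, arXiv:2607.11608.

\bibitem{KR} K.~Krishnan, G.~Ray, \emph{Local limit of the focusing discrete NLS}, preprint.

\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Statist. Phys. 50 (1988).

\bibitem{L1} M.~Ledoux, \emph{Isoperimetry and Gaussian analysis}, Lecture Notes in Math. 1648, Springer, 1996.

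\bibitem{L2} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

\bibitem{M} H.~P.~McKean, \emph{Statistical mechanics of nonlinear wave equations (4): cubic Schr\"odinger}, Comm. Math. Phys. 168 (1995).

\bibitem{OOT} T.~Oh, M.~Okamoto, L.~Tolomeo, \emph{Focusing $\Phi^4_3$-model with a Hartree-type nonlinearity}, arXiv:2009.03251.

\bibitem{OQ} T.~Oh, J.~Quastel, \emph{On invariant Gibbs measures conditioned on mass and momentum}, J. Math. Soc. Japan 65 (2013); arXiv:1012.3432.

\bibitem{OST} T.~Oh, P.~Sosoe, L.~Tolomeo, \emph{Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus}, Invent. Math. 227 (2022).

\bibitem{R} B.~Rider, \emph{On the $\infty$-volume limit of the focusing cubic Schr\"odinger equation}, Comm. Pure Appl. Math. 55 (2002).

\bibitem{SS} K.~Seong, P.~Sosoe, \emph{Central limit theorem for the focusing $\Phi^4$-measure in the infinite volume limit}, preprint.

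\bibitem{TW} L.~Tolomeo, H.~Weber, \emph{Phase transition for invariant measures of the focusing Schr\"odinger equation}, arXiv:2306.07697.

\bibitem{W} M.~I.~Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985).

\end{thebibliography}

\end{document}
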